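\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\wA}{\widehat{A}}
\newcommand{\wa}{\widehat{a}}
\newcommand{\td}{\widetilde{\delta}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf Sharp Convergence Rates in Homogenization\\ of Stokes Systems in Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
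We prove the $O(\e)$ convergence rate, with no logarithmic factor, for Dirichlet problems for Stokes systems with bounded measurable periodic coefficients in Lipschitz domains. It holds if the effective matrix is symmetric, or the dimension is two, or the domain is $C^1$. In the remaining case it can fail: in a cube of dimension at least three, smooth nonsymmetric coefficients can produce a rate slower than any prescribed power of $\e$.
\end{abstract}

\section{Introduction and Main Results}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain with outward unit normal $n$, and let $0<\e\le1$. We are concerned with the rate at which solutions of
\begin{equation}\label{DP}
\left\{
\begin{aligned}
\cL_\e(u_\e)+\nabla p_\e&=F&\quad&\text{in }\Omega,\\
\dv u_\e&=g&&\text{in }\Omega,\\
u_\e&=f&&\text{on }\pO
\end{aligned}
\right.
\end{equation}
converge as $\e\to0$. The data are always subject to $\int_\Omega g=\int_\pO f\cdot n$. The operator is
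$$
(\cL_\e u)^\alpha=-\partial_i\big(a_{ij}^{\alpha\beta}(x/\e)\,\partial_ju^\beta\big),\qquad 1\le i,j,\alpha,\beta\le d,
$$
with repeated indices summed. The matrix $A=(a_{ij}^{\alpha\beta})$ is real and measurable, and for some $\mu>0$,
\begin{equation}\label{A}
A(y)\xi\cdot\xi\ge\mu|\xi|^2,\qquad |A(y)|\le\mu^{-1},\qquad A(y+z)=A(y)
\end{equation}
for all $y\in\R^d$, $\xi\in\R^{d\times d}$ and $z\in\mathbb{Z}^d$. The adjoint $A^*$ has entries $a_{ji}^{\beta\alpha}$.

The velocities $u_\e$ converge weakly in $H^1(\Omega)$ to $u_0$, where $(u_0,p_0)$ solves (\ref{DP}) for the operator $\cL_0=-\dv(\wA\nabla)$ and $\wA$ is the constant effective matrix \cite{GS}. Put
$$
q=\frac{2d}{d-1},\qquad q'=\frac{2d}{d+1},\qquad
\cM=\|F\|_{L^{q'}(\Omega)}+\|g\|_{W^{1,q'}(\Omega)}+\|f\|_{H^1(\pO)}.
$$
Our main result is as follows.

\begin{theorem}\label{thm1}
Let $\Omega$ be a bounded Lipschitz domain and let $A$ satisfy (\ref{A}). Assume at least one of the following conditions:
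\begin{itemize}
\item[\rm(a)] $(\wA)^*=\wA$, which is the case if $A^*=A$;
\item[\rm(b)] $d=2$;
\item[\rm(c)] $\Omega$ is of class $C^1$.
\end{itemize}
Then, for all data with $\cM<\infty$,
\begin{equation}\label{main}
\|u_\e-u_0\|_{L^q(\Omega)}\le C\e\,\cM,
\end{equation}
where $C$ depends only on $d$, $\mu$ and $\Omega$.
\end{theorem}

Since $q'<2<q$, we obtain in particular
\begin{equation}\label{L2}
\|u_\e-u_0\|_{L^2(\Omega)}\le C\e\big\{\|F\|_{L^2(\Omega)}+\|g\|_{H^1(\Omega)}+\|f\|_{H^1(\pO)}\big\}.
\end{equation}
Thus the solution operators $T_\e:F\mapsto u_\e$, with $g=0$ and $f=0$, satisfy $\|T_\e-T_0\|_{L^2\to L^2}\le C\e$. Replacing $F$ by $F-\nabla p_0=\cL_0u_0$ changes only the pressures, so (\ref{main}) also gives
\begin{equation}\label{H2}
\|u_\e-u_0\|_{L^q(\Omega)}\le C\e\|u_0\|_{H^2(\Omega)}
\end{equation}
whenever $u_0\in H^2(\Omega)$. The order $\e$ cannot be improved; see Remark \ref{optimal}.

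Theorem \ref{thm1} follows from an $O(\e)$ estimate for the two-scale expansion of both velocity and pressure. Let $(\chi,\pi)$ be the correctors (\ref{cell}), let $K_\e$ be the smoothing operator (\ref{K}), and write $\Theta^\e(x)=\Theta(x/\e)$. Define
\begin{equation}\label{wr}
w_\e=u_\e-u_0-\e\chi^\e K_\e(\nabla u_0),\qquad r_\e=p_\e-p_0-\pi^\e K_\e(\nabla u_0).
\end{equation}

\begin{theorem}\label{thm2}
Under the assumptions of Theorem \ref{thm1},
\begin{equation}\label{half}
\|w_\e\|_{H^{1/2}(\Omega)}+\|r_\e\|_{H^{-1/2}(\Omega)/\R}\le C\e\,\cM,
\end{equation}
where $H^{-1/2}(\Omega)$ is the dual of $H^{1/2}_{00}(\Omega)$ and $C$ depends only on $d$, $\mu$ and $\Omega$.
\end{theorem}

One would like (\ref{L2}) to hold in every Lipschitz domain under (\ref{A}) alone. This is false in every dimension not covered by (b).

\begin{theorem}\label{thm3}
Let $d\ge3$, $\Omega=(0,1)^d$ and $\nu>0$. There exist a real-analytic matrix $A=A(y_1)$, satisfying (\ref{A}) for some $\mu>0$, and a divergence-free $F\in L^2(\Omega;\R^d)$ such that the solutions with $g=0$ and $f=0$ satisfy
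$$
\limsup_{\e\to0}\ \e^{-\nu}\|u_\e-u_0\|_{L^2(\Omega)}=\infty.
$$
\end{theorem}

The solution $u_0$ in this example is not in $H^2(\Omega)$. We do not decide whether the weaker estimate (\ref{H2}) survives when (a), (b) and (c) all fail.

We turn to earlier work. Gu \cite{Gu} proved $\|u_\e-u_0\|_{L^2(\Omega)}\le C\e\|u_0\|_{H^2(\Omega)}$ for Stokes systems in $C^{1,1}$ domains, extending results of Griso \cite{Griso} and Suslina \cite{Suslina} on elliptic equations and systems. Case (c) of Theorem \ref{thm1} contains Gu's estimate. In Lipschitz domains the best result we know of is due to Xu \cite{Xu}. For $A^*=A$ he obtained (\ref{L2}) with $\e$ replaced by $\e\ln(r_0/\e)$, where $r_0=\operatorname{diam}\Omega$. He also obtained (\ref{H2}), and further two-dimensional estimates, under the additional assumption $u_0\in H^2(\Omega)$, which may fail in a Lipschitz domain even for smooth data. The exponents $q,q'$ go back to Shen \cite{Shen}.

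The same logarithmic loss occurs for elliptic systems. For symmetric H\"older continuous coefficients in Lipschitz domains, Kenig, Lin and Shen \cite{KLS} proved the rate $\e|\ln\e|^{1/2+s}$, $s>0$, in $L^2$ and the rate $\e|\ln\e|$ for an expansion in $H^{1/2}$. They left open whether a logarithm is needed in $L^2$; see also \cite{Zhuge}. The recent paper of Senik \cite{Senik} gives $L^2$ rates for elliptic systems in terms of an assumed modulus of regularity for the effective problem and its adjoint. There the rate $\e$ corresponds to $H^2$ regularity.

As in \cite{Suslina,Gu,Xu}, we start from an $O(\sqrt\e)$ estimate in $H^1$ and argue by duality. If $\rho_0$ solves the adjoint homogenized problem, this produces integrals of the form $\e\int\Theta^\e\,\nabla^2u_0\,\nabla\rho_0$, with $\Theta$ periodic, over the points at distance at least $\e$ from $\pO$. The logarithm appears when absolute values are put inside. Instead we separate $\Theta$ from its mean. The oscillating part is summable over dyadic boundary layers. The mean part is controlled by a version of Dahlberg's bilinear estimate \cite{Dahlberg}.

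We also need $L^2$ boundary estimates for the homogenized system. For the classical Stokes system these are due to Fabes, Kenig and Verchota \cite{FKV}; see also \cite{MW}. For a general $\wA$ the pressure is not harmonic, so we include a proof. It uses vertical primitives, a device from Pipher and Verchota \cite{PV}.

Section 2 collects notation and known results. Section 3 treats the homogenized system, and Section 4 gives the $H^1$ estimate. Theorems \ref{thm1} and \ref{thm2} are proved in Section 5, and Theorem \ref{thm3} in Section 6. We write $Y=[0,1)^d$. In Sections 2--5, $C$ and $c$ denote positive constants depending at most on $d$, $\mu$ and $\Omega$.

\section{Preliminaries}

\subsection{Function spaces and layer potentials}

Let $\delta(x)=\operatorname{dist}(x,\pO)$ and $\Omega_r=\{x\in\Omega:\delta(x)<r\}$. A \emph{chart} is a cylinder $\{|x'|<r,\ |x_d|<h_0\}$ in rotated coordinates such that, in the concentric cylinder of four times the size, $\Omega$ is given by $x_d>\varphi(x')$, with $\varphi$ Lipschitz and $|\varphi|<h_0/2$. We extend $\varphi$ to $\R^{d-1}$ with the same Lipschitz constant. We rotate $u$ together with $x$, which preserves the form of the system.

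For $z\in\pO$ let $Nv(z)=\sup\{|v(x)|:x\in\Omega,\ |x-z|<2\delta(x)\}$. Carleson's inequality states that $\int_\Omega|v|^2\,dm\le C_m\|Nv\|^2_{L^2(\pO)}$ for continuous $v$ and every Carleson measure $m$. In particular,
\begin{equation}\label{layer}
\|v\|_{L^2(\Omega_r)}\le Cr^{1/2}\|Nv\|_{L^2(\pO)}\qquad(r>0).
\end{equation}
We use two norms:
\begin{align*}
\|v\|_\cY&=\|v\|_{H^{1/2}(\Omega)}+\sup_{r>0}r^{-1/2}\|v\|_{L^2(\Omega_r)},\\
\|v\|_\cX&=\|v\|_{H^{1/2}(\Omega)}+\inf\big\{\|Nv'\|_{L^2(\pO)}+\|\delta^{1/2}\nabla v'\|_{L^2(\Omega)}+\|\delta^{-1/2}v''\|_{L^2(\Omega)}\big\}.
\end{align*}
The infimum is over all decompositions $v=v'+v''$ with $v'$ locally Lipschitz in $\Omega$. By (\ref{layer}) and Sobolev embedding, $\cX\subset\cY\subset L^q(\Omega)$.

The space $H^{1/2}_{00}(\Omega)=[L^2(\Omega),H^1_0(\Omega)]_{1/2}$ has the equivalent norm $\|v\|_{H^{1/2}}+\|\delta^{-1/2}v\|_{L^2}$, so it is contained in $\cX$.

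Integrating $\partial_d|v|^2$ along vertical lines gives, for every Lipschitz function $\varphi$ and every $v$ on $\R^d$ for which both norms on the right are finite,
\begin{equation}\label{trace}
\int_{\R^{d-1}}|v(x',\varphi(x'))|^2\,dx'\le2\|v\|_{L^q(\R^d)}\|\nabla v\|_{L^{q'}(\R^d)}.
\end{equation}
Since $W^{1,q'}(\Omega)\subset H^{1/2}(\Omega)$, it follows that $W^{1,q'}(\Omega)\subset\cY$ and that its elements have traces in $L^2(\pO)$. All these inclusions are continuous.

\begin{theorem}\label{CMM}
Let $k$ be smooth on $\R^d\setminus\{0\}$, odd, and homogeneous of degree $1-d$.

{\rm(i)} If $\|\nabla\varphi\|_\infty\le1$, the operators with kernels $k(x'-y',\varphi(x')-\varphi(y'))1_{|x'-y'|>t}$, $t>0$, have norm at most $C_d\|k\|_{C^m(S^{d-1})}$ on $L^2(\R^{d-1})$, where $m=m(d)$.

{\rm(ii)} The function $v(x)=\int_\pO k(x-y)\psi(y)\,dS(y)$ satisfies
$$
\|Nv\|_{L^2(\pO)}+\|\delta^{1/2}\nabla v\|_{L^2(\R^d\setminus\pO)}\le C(\Omega)\|k\|_{C^m(S^{d-1})}\|\psi\|_{L^2(\pO)}.
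$$
The same holds for interior or exterior nontangential maximal functions of any fixed aperture.
\end{theorem}

See \cite{CMM,MMT} for the singular integral and maximal bounds, and \cite[Theorem 1.3]{HMMM} for the square function. We also have $\|v\|_{H^{1/2}(\Omega)}\le C(\|v\|_{L^2(\Omega)}+\|\delta^{1/2}\nabla v\|_{L^2(\Omega)})$; see \cite[pp.~181--182]{JK}. Hence the function in (ii) satisfies
\begin{equation}\label{potX}
\|v\|_\cX\le C(\Omega,k)\|\psi\|_{L^2(\pO)}.
\end{equation}

\subsection{Smoothing}

Let $S_\e$ be convolution with $\e^{-d}\zeta(x/\e)$, where $\zeta\in C_0^\infty(B(0,1))$ is even and has integral one. Choose $\eta_\e\in C_0^\infty(\Omega)$ with $0\le\eta_\e\le1$, $\eta_\e=0$ on $\Omega_{2\e}$, $\eta_\e=1$ on $\Omega\setminus\Omega_{3\e}$, and $|\nabla\eta_\e|\le C/\e$. Set
\begin{equation}\label{K}
K_\e v=S_\e(\eta_\e v)\in C_0^\infty(\Omega).
\end{equation}

The letter $Q$ ranges over the cubes $\e(z+Y)$, $z\in\mathbb{Z}^d$, that meet $\Omega$. Let $Q^*$ be the concentric cube of side $5\e$, and put $\|v\|_Q=\|v\|_{L^2(Q^*\cap\Omega)}$. We call $Q$ \emph{interior} if $\operatorname{dist}(Q,\pO)\ge20d\e$, and a \emph{boundary cube} otherwise. By bounded overlap,
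\begin{equation}\label{bdry}
\sum_{Q\text{ boundary}}\|v\|_Q^2\le C\|v\|^2_{L^2(\Omega_{C\e})}\le C\e\|v\|_\cY^2.
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{K0}
\e^{j+d/2}\sup_Q|\nabla^jK_\e v|\le C\|v\|_Q,\qquad j=0,1,2.
\end{equation}
If $Q$ is interior, then $\eta_\e=1$ on $Q^*$, and $S_\e$ reproduces affine functions. Therefore
\begin{equation}\label{K2}
\|v-K_\e v\|_{L^2(Q\cap\Omega)}+\e^{2+d/2}\sup_Q|\nabla^2K_\e v|\le C\|v-\ell\|_Q,
\end{equation}
where $\ell$ is any affine function if $Q$ is interior, and $\ell=0$ otherwise.

\begin{prop}\label{smooth}
For $v\in\cY$ and $1$-periodic $\Theta$,
\begin{align}
\|v-K_\e v\|^2_{L^2(\Omega)}+\e^{d+2}\sum_Q\sup_Q|\nabla K_\e v|^2&\le C\e\|v\|_\cY^2,\label{S1}\\
\e\|\Theta^\e\nabla K_\e v\|_{L^2(\Omega)}&\le C\sqrt\e\,\|\Theta\|_{L^2(Y)}\|v\|_\cY,\label{S2}\\
\|\Theta^\e K_\e v\|_{L^s(\Omega)}&\le C\|\Theta\|_{L^s(Y)}\|v\|_{L^s(\Omega)}\qquad(s=2,q).\label{S3}
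\end{align}
\end{prop}

\begin{proof}
Boundary cubes are handled in (\ref{S1}) by (\ref{bdry})--(\ref{K2}). Let $Q$ be interior, and let $c_Q$ be the mean of $v$ on $Q^*$. Applying (\ref{K0}) to $v-c_Q$ and (\ref{K2}) with $\ell=c_Q$, we bound the contribution of $Q$ by
$$
C\|v-c_Q\|_Q^2\le C\e\int_{Q^*}\int_{Q^*}\frac{|v(x)-v(y)|^2}{|x-y|^{d+1}}\,dx\,dy.
$$
Summation gives (\ref{S1}). The other two estimates follow from (\ref{S1}), (\ref{K0}), H\"older's inequality and $\|\Theta^\e\|_{L^s(Q)}=\e^{d/s}\|\Theta\|_{L^s(Y)}$.
\end{proof}

\subsection{Homogenization of Stokes systems}

The following facts may be found in \cite{GS,Gu}. Problem (\ref{DP}) has a weak solution, unique up to a constant in the pressure, and
\begin{equation}\label{energy}
\|u_\e\|_{H^1(\Omega)}+\|p_\e\|_{L^2(\Omega)/\R}\le C\big\{\|F\|_{H^{-1}(\Omega)}+\|g\|_{L^2(\Omega)}+\|f\|_{H^{1/2}(\pO)}\big\}.
\end{equation}
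The constant depends on $\Omega$ only through its Lipschitz character and diameter. The right side is at most $C\cM$.

The correctors are the $1$-periodic solutions with mean zero of
\begin{equation}\label{cell}
-\partial_i\big(a_{ij}^{\alpha\beta}+a_{ik}^{\alpha\gamma}\partial_k\chi_j^{\gamma\beta}\big)+\partial_\alpha\pi_j^\beta=0,\qquad \partial_\alpha\chi_j^{\alpha\beta}=0.
\end{equation}
They satisfy $\|\chi\|_{H^1(Y)}+\|\pi\|_{L^2(Y)}\le C$. The effective matrix is
$$
\wa_{ij}^{\alpha\beta}=\int_Y\big(a_{ij}^{\alpha\beta}+a_{ik}^{\alpha\gamma}\partial_k\chi_j^{\gamma\beta}\big).
$$
It is elliptic, with constants depending only on $d$ and $\mu$, and $\widehat{A^*}=(\wA)^*$. Thus each of (a), (b), (c) passes from $A$ to $A^*$. We denote the correctors of $A^*$ by $(\chi^*,\pi^*)$.

We also use Bogovski\u{\i}'s operator $\mathcal{B}$ \cite[Section III.3]{Galdi}. It is linear, maps $L^2(\Omega)$ to $H^1_0(\Omega)$ and $H^1_0(\Omega)$ to $H^2_0(\Omega)$ boundedly, and satisfies $\dv\mathcal{B}G=G$ whenever $\int_\Omega G=0$.

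\section{Estimates for the homogenized system}

\subsection{A first-order formulation}

For $V=(U,p)\in\R^{d\times d}\times\R$ with $U_\alpha^\alpha=0$, define
$$
\cD(\xi)V=\Big(\big(\xi_iU_j^\alpha-\xi_jU_i^\alpha\big)_{i,j,\alpha},\ \big(\xi_\alpha p-\xi_i\wa_{ij}^{\alpha\beta}U_j^\beta\big)_\alpha\Big),\qquad \cD=\cD(e_k)\partial_k.
$$
If $\dv u=0$, then $\cD(\nabla u,p)=(0,\cL_0u+\nabla p)$.

Let $\wA(\xi)=(\wa_{ij}^{\alpha\beta}\xi_i\xi_j)_{\alpha,\beta}$. By ellipticity, for $\xi\ne0$ and $h\in\mathbb{C}^d$ the system
\begin{equation}\label{symbol}
\varpi\xi-\wA(\xi)b=h,\qquad \xi\cdot b=0
\end{equation}
has a unique solution $(b,\varpi)$. We write $b=\Gamma(\xi)h$. Then $\cD(\xi)(\xi\otimes b,\varpi)=(0,h)$.

If $\cD(\xi)(U,p)=0$, then $U=\xi\otimes b$ for some $b$, and $(b,p)$ solves (\ref{symbol}) with $h=0$. So $\cD(\xi)$ is injective. Its left inverse
$$
\mathsf{e}(\xi)=\big(\cD(\xi)^T\cD(\xi)\big)^{-1}\cD(\xi)^T
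$$
is smooth for $\xi\neq0$, odd, and homogeneous of degree $-1$. Also, solutions of $\cD V=0$ solve the strongly elliptic second-order system $\cD^T\cD V=0$, and so obey the usual interior estimates.

Let $E$ be the kernel of the multiplier $-i\mathsf{e}(\xi)$. It is of the type considered in Theorem \ref{CMM}. For compactly supported $Z$ and $H$ we have
$$
E*\cD Z=Z,\qquad \cD\big(E*(0,H)\big)=(0,H).
$$
In particular, $E*(0,H)=(\nabla u,p)$ for a pair satisfying $\cL_0u+\nabla p=H$ and $\dv u=0$ in $\R^d$. The Hardy--Littlewood--Sobolev and Mikhlin theorems give
\begin{equation}\label{HLS}
\|E*Z\|_{L^q(\R^d)}+\|\nabla(E*Z)\|_{L^{q'}(\R^d)}\le C\|Z\|_{L^{q'}(\R^d)}.
\end{equation}
Put $\cE\psi(x)=\int_\pO E(x-y)\psi(y)\,dS(y)$. For $V$ smooth on $\overline\Omega$, the choice $Z=1_\Omega V$ yields
\begin{equation}\label{Cauchy}
1_\Omega V=E*(1_\Omega\cD V)-\cE\big(\cD(n)V\big).
\end{equation}

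\subsection{Boundary estimates}

\begin{lemma}\label{Rellich}
There is $\kappa_0=\kappa_0(d,\mu)>0$ with the following property. Let $\Omega$ be smooth, let $(u,p)\in C^\infty(\overline\Omega)$ satisfy $\cL_0u+\nabla p=0$ and $\dv u=0$, and put $V=(\nabla u,p)$. Suppose that (a) or (b) holds, or that $\pO$ is covered by charts with $\|\nabla\varphi\|_\infty\le\kappa_0$. Then
\begin{equation}\label{Rel}
\|V\|_{L^2(\pO)}\le C\big\{\|\nabla_{\tan}u\|_{L^2(\pO)}+\|V\|_{L^2(\Omega)}\big\}.
\end{equation}
The constant depends on $\Omega$ only through the covering cylinders and a bound for the slopes.
\end{lemma}

\begin{proof}
Fix a chart and a smooth function $0\le\theta\le1$ compactly supported in it. Let $O$ be the part of $\Omega$ in the chart, and put $L=\|V\|_{L^2(\Omega)}$. It suffices to estimate $\theta V$ on $\pO$.

\emph{Case (a).} Let $(w,\tau)$ be smooth on $\overline O$ with $\partial_d\dv w=0$, and put $T_i^\alpha=\wa_{ij}^{\alpha\beta}\partial_jw^\beta-\delta_{i\alpha}\tau$. By symmetry of $\wA$,
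$$
\partial_d(\wA\nabla w\cdot\nabla w)=2\partial_i(T_i^\alpha\partial_dw^\alpha)+2(\cL_0w+\nabla\tau)\cdot\partial_dw.
$$
Integrating against $\theta$ gives
\begin{equation}\label{Rid}
\Big|\int_\pO\theta\big(n_d\wA\nabla w\cdot\nabla w-2n_iT_i^\alpha\partial_dw^\alpha\big)\Big|\le C\int_O\big(|\nabla w|^2+|\tau|^2+|\cL_0w+\nabla\tau|^2\big).
\end{equation}
First take $(w,\tau)=(u,p)$. Since $\dv u=0$,
$$
n_iT_i^\alpha\partial_du^\alpha=T_i^\alpha(n_i\partial_d-n_d\partial_i)u^\alpha+n_d\wA\nabla u\cdot\nabla u.
$$
As $-n_d\ge c$ in the chart, we obtain
\begin{equation}\label{R1}
\int_\pO\theta|\nabla u|^2\le C\int_\pO\theta|\nabla_{\tan}u||V|+CL^2.
\end{equation}

To estimate the pressure, define for $1\le j\le d$
$$
w_j(x)=\int_{h_0}^{x_d}\partial_ju(x',s)\,ds,\qquad \tau_j(x)=\int_{h_0}^{x_d}\partial_jp(x',s)\,ds,\qquad W^2=\sum_j|\nabla w_j|^2.
$$
By the equations for $(u,p)$, each of
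$$
\dv w_j,\qquad \cL_0w_j+\nabla\tau_j,\qquad \tau_j-\wa_{ik}^{j\beta}\partial_iw_k^\beta,\qquad p-\tau_d
$$
is annihilated by $\partial_d$. On $x_d=h_0$ these functions, and also $W$, are bounded by $CL$, by interior estimates. Hence, throughout $\overline O$,
\begin{equation}\label{pW}
|\cL_0w_j+\nabla\tau_j|\le CL,\qquad |p|+\sum_j|\tau_j|\le C(W+L).
\end{equation}
Since $\partial_d\nabla w_j=\nabla\partial_ju$, Hardy's inequality on vertical segments and interior estimates give
$$
\int_OW^2\le C\int_O\delta^2|\nabla V|^2+CL^2\le CL^2.
$$
Now apply (\ref{Rid}) to each $(w_j,\tau_j)$ and use $\partial_dw_j=\partial_ju$. This gives
$$
\int_\pO\theta W^2\le C\int_\pO\theta(W+L)|\nabla u|+CL^2.
$$
By (\ref{pW}), it follows that $\int_\pO\theta|p|^2\le C\int_\pO\theta|\nabla u|^2+CL^2$. Together with (\ref{R1}) this proves (\ref{Rel}).

\emph{Case (b).} Let $\cL_s$ be the operator with matrix $(\wA+(\wA)^*)/2$. The symbol of $\cL_0-\cL_s$ is an antisymmetric $2\times2$ matrix. Hence $\cL_0u=\cL_su+c_{ij}\partial_i\partial_jv$, where $v=(u^2,-u^1)$ and the $c_{ij}$ are constants. Since $\dv u=0$, the field $v$ is curl-free, so $c_{ij}\partial_i\partial_jv=\nabla(c_{ij}\partial_iv^j)$. Case (a) therefore applies to $(u,\,p+c_{ij}\partial_iv^j)$.

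\emph{Small slopes.} Let $\|\nabla\varphi\|_\infty\le\kappa\le1/2$. Here $\|\cdot\|$ denotes the norm of $L^2(\R^{d-1})$ or the operator norm on it, and constants without a subscript depend only on $d$ and $\mu$. For $t>0$ set
$$
P_t\psi(x')=\int_{\R^{d-1}}E\big(x'-y',\varphi(x')-\varphi(y')-t\big)\psi(y')\,dy',
$$
and let $P_t^0$ be the same operator with $\varphi=0$. We claim that
\begin{equation}\label{pert}
\|P_t^0\|\le C,\qquad \|P_t-P_t^0\|\le C\kappa.
\end{equation}
Write $z'=x'-y'$ and $s=\varphi(x')-\varphi(y')$. The kernel of $P_t^0$ is $E(z',0)1_{|z'|>t}+O(t(t+|z'|)^{-d})$. That of $P_t-P_t^0$ is
$$
\big(E(z',s)-E(z',0)\big)1_{|z'|>t}+O\big(\kappa t(t+|z'|)^{-d}\big).
$$
Moreover $E(z',s)-E(z',0)=\kappa\,k_\kappa(z',s/\kappa)$, where
$$
k_\kappa(z)=\kappa^{-1}\big(E(z',\kappa z_d)-E(z',0)\big)\vartheta(z).
$$
Here $\vartheta$ is smooth, even, homogeneous of degree zero, equal to $1$ for $|z_d|\le|z'|$ and to $0$ for $|z_d|\ge2|z'|$. The kernels $k_\kappa$ are odd, and their derivatives on the sphere are bounded uniformly in $\kappa$. So (\ref{pert}) follows from Theorem \ref{CMM}(i), applied to the graphs of $0$ and $\varphi/\kappa$.

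Let $Z(y')=(\theta V)(y',\varphi(y'))$. Apply (\ref{Cauchy}) to $\theta V$ at the points $(x',\varphi(x')-t)$, where the left side vanishes. By (\ref{trace}) and (\ref{HLS}), the volume term has norm at most $C_\theta L$. Thus $\|P_t(\cD(\nabla\varphi,-1)Z)\|\le C_\theta L$, and (\ref{pert}) gives
\begin{equation}\label{flat}
\|P_t^0(\cD(e_d)Z)\|\le C\kappa\|Z\|+C_\theta L.
\end{equation}
Write $\cD(e_d)Z=(h',h)$ according to the two components of $\cD$. The nonzero entries of $h'$ are $\pm\theta\partial_ju^\alpha$ with $j<d$. Since $\partial_j+(\partial_j\varphi)\partial_d$ is tangential,
\begin{equation}\label{hprime}
\|h'\|\le C\|\nabla_{\tan}u\|_{L^2(\pO)}+C\kappa\|Z\|.
\end{equation}
For $j<d$, the component $U_j$ of $P_t^0(0,h)$ is obtained from $h$ by the multiplier
$$
-\frac{i\xi_j}{2\pi}\int_\R e^{-it\xi_d}\,\Gamma(\xi',\xi_d)\,d\xi_d.
$$
Let $\Pi_\xi$ be the orthogonal projection onto $\xi^\perp$. For $v\in\mathbb{C}^d$ and $b=\Gamma(\xi)v$, (\ref{symbol}) gives $-\re(b\cdot\bar v)\ge c|\xi|^2|b|^2\ge c|\xi|^{-2}|\Pi_\xi v|^2$. A fixed $v\ne0$ is not parallel to $(\xi',\xi_d)$ for all $\xi_d$ when $\xi'\neq0$. By homogeneity and compactness, therefore,
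$$
-\re\int_\R\Gamma(\xi',\xi_d)v\cdot\bar v\,d\xi_d\ge c|\xi'|^{-1}|v|^2.
$$
Plancherel's theorem now yields $\|h\|\le C\liminf_{t\to0}\|P_t^0(0,h)\|$. Combining this with (\ref{pert})--(\ref{hprime}) and the injectivity of $\cD(e_d)$, we get
$$
\|Z\|\le C\kappa\|Z\|+C\|\nabla_{\tan}u\|_{L^2(\pO)}+C_\theta L.
$$
For $\kappa\le\kappa_0$ the first term on the right is absorbed.
\end{proof}

From here to the end of Section 5, the assumptions of Theorem \ref{thm1} are in force.

\begin{prop}\label{rep}
Let $(u,p)$ be the weak solution of the homogenized problem with $F=0$, $g=0$, $f\in H^1(\pO)$ and $\int_\Omega p=0$. Then $(\nabla u,p)=\cE\psi$ in $\Omega$, with $\|\psi\|_{L^2(\pO)}\le C\|f\|_{H^1(\pO)}$.
\end{prop}

\begin{proof}
By density, (\ref{energy}) and weak compactness of the densities $\psi$, we may assume that $f$ is the restriction of a smooth field on $\R^d$. The condition $\int_\pO f\cdot n=0$ is preserved in this approximation by subtracting multiples of $x$.

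Take smooth domains $\Omega^k\Subset\Omega$ exhausting $\Omega$, with common charts, such that $\varphi_k\to\varphi$ uniformly and $\nabla\varphi_k\to\nabla\varphi$ boundedly and almost everywhere \cite[Theorem 1.12]{Verchota}. In case (c), mollifying a $C^1$ defining function gives convergence in $C^1$. We may then choose the charts so that all slopes are at most $\kappa_0$.

Choose $c_k\to0$ so that $f_k=f-c_kx$ has zero flux through $\partial\Omega^k$. Let $(u_k,p_k)$ solve the homogeneous system in $\Omega^k$ with boundary values $f_k$ and $\int p_k=0$. It is smooth up to the boundary \cite{GM}. By (\ref{Cauchy}), Lemma \ref{Rellich} and (\ref{energy}),
$$
(\nabla u_k,p_k)=E*(\psi_k\,dS_k)\ \text{ in }\Omega^k,\qquad \limsup_k\|\psi_k\|_{L^2(\partial\Omega^k)}\le C\|f\|_{H^1(\pO)},
$$
where $dS_k$ is surface measure on $\partial\Omega^k$.

The extensions by zero of $u_k-f_k$ and $p_k$ are bounded in $H^1_0(\Omega)$ and $L^2(\Omega)$. By uniqueness they converge weakly to $u-f$ and $p$. Along a subsequence, the measures $\psi_k\,dS_k$ converge weakly to a measure on $\pO$. For continuous $\phi$ we have $\|\phi\|_{L^2(\partial\Omega^k)}\to\|\phi\|_{L^2(\pO)}$. Hence the limit is $\psi\,dS$, with $\psi$ satisfying the stated bound. Passing to the limit in the representation at each point of $\Omega$ completes the proof.
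\end{proof}

\begin{lemma}\label{split}
Let $\int_\Omega p_0=0$. Then $(\nabla u_0,p_0)=V_1+V_2$ in $\Omega$, where $\cD V_2=0$ and
$$
\|V_1\|_{W^{1,q'}(\Omega)}+\|V_2\|_\cX+\|\delta^{1/2}\nabla V_2\|_{L^2(\Omega)}\le C\cM.
$$
In particular, $\|\nabla u_0\|_\cY\le C\cM$.
\end{lemma}

\begin{proof}
Extend $g$ to a compactly supported function in $W^{1,q'}(\R^d)$, and let $\phi$ be its Newtonian potential, so that $\Delta\phi=g$. Define
$$
(\nabla u',p_1)=E*\big(0,1_\Omega(F-\cL_0\nabla\phi)\big),\qquad u_1=u'+\nabla\phi.
$$
Then $\cL_0u_1+\nabla p_1=F$ and $\dv u_1=g$ in $\Omega$. Subtract from $u_1$ and $p_1$ their means over $\Omega$. By (\ref{HLS}) and the Calder\'on--Zygmund estimates, $\|u_1\|_{W^{2,q'}(\Omega)}+\|p_1\|_{W^{1,q'}(\Omega)}\le C\cM$. Hence $\|u_1\|_{H^1(\pO)}\le C\cM$ by (\ref{trace}). Take $V_1=(\nabla u_1,p_1)$, and apply Proposition \ref{rep}, Theorem \ref{CMM} and (\ref{potX}) to $(u_0-u_1,p_0-p_1)$.
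\end{proof}

For the duality argument we need rougher forces. Let $\|H\|_*$ denote the norm of $H$ in the dual of $H^{1/2}(\Omega)$.

\begin{lemma}\label{dualreg}
Let $H\in C_0^\infty(\Omega;\R^d)$, and let $(\rho_0,\sigma_0)\in H^1_0(\Omega)\times L^2(\Omega)$ solve
$$
\cL_0^*\rho_0+\nabla\sigma_0=H,\qquad \dv\rho_0=0,\qquad \int_\Omega\sigma_0=0.
$$
Then $\|\nabla\rho_0\|_\cX+\|\sigma_0\|_\cX\le C\|H\|_*$.
\end{lemma}

\begin{proof}
In this proof $\cD$, $E$ and $\cE$ refer to $(\wA)^*$, and $\|H\|_*=1$. Let $V=(\nabla\rho_1,\sigma_1)=E*(0,H)$, which is smooth on $\R^d$. We have $\|H\|_{H^{-1/2}(\R^d)}\le C$, and $|\widehat H(\xi)|\le C$ for $|\xi|\le1$. Since $|\widehat V|\le C|\xi|^{-1}|\widehat H|$, it follows that $\|V\|_{H^{1/2}(B)}\le C$ on a fixed ball $B$ containing $\overline\Omega$ and the enlarged charts.

For $\psi\in L^2(\pO)$, Fubini's theorem gives $\int_\pO V\cdot\psi=\int_\Omega H\cdot v$, where $v$ is a potential of $\psi$ as in Theorem \ref{CMM}(ii). So (\ref{potX}) implies $\|V\|_{L^2(\pO)}\le C$. Normalizing $\rho_1$ to have mean zero on $\Omega$, we get $\|\rho_1\|_{H^1(\pO)}\le C$. By Proposition \ref{rep} and (\ref{potX}), $\|(\nabla\rho_0,\sigma_0)-V\|_\cX\le C$. It remains to bound $\|V\|_\cX$.

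Formula (\ref{Cauchy}) shows that $V=\cE(\cD(n)V)$ outside $\overline\Omega$. Thus $V$ satisfies the exterior estimates of Theorem \ref{CMM}(ii). Let $\theta_l$ be smooth functions supported in finitely many charts, with $\sum_l\theta_l=1$ near $\pO$. In each chart let $\iota_l(x)=(x',2\varphi_l(x')-x_d)$. This map is bi-Lipschitz, and it satisfies $\delta(\iota_lx)\approx\delta(x)$ and $|\iota_lx-x|\le C\delta(x)$ there. Hence $v'=\sum_l\theta_l\,V\circ\iota_l$ obeys
$$
\|Nv'\|_{L^2(\pO)}+\|\delta^{1/2}\nabla v'\|_{L^2(\Omega)}\le C.
$$
For an odd function $w$ on $\R$,
$$
2\int_0^\infty\frac{|w(t)|^2}{t}\,dt\le\int_0^\infty\!\!\int_0^\infty\frac{|w(t)-w(s)|^2+|w(t)-w(-s)|^2}{(t+s)^2}\,ds\,dt\le C\|w\|^2_{H^{1/2}(\R)}.
$$
Apply this to the odd part of $t\mapsto V(x',\varphi_l(x')+t)$, after localization, and integrate in $x'$. As $H^{1/2}$ is invariant under bi-Lipschitz maps, we obtain
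$$
\|\delta^{-1/2}\theta_l(V-V\circ\iota_l)\|_{L^2(\Omega)}\le C\|V\|_{H^{1/2}(B)}.
$$
Thus $v''=V-v'$ satisfies $\|\delta^{-1/2}v''\|_{L^2(\Omega)}\le C$.
\end{proof}

\subsection{A bilinear estimate}

The next lemma is the analogue for $\cD$ of Dahlberg's estimate for harmonic functions \cite{Dahlberg}. See \cite{LMS} for a version for monogenic functions. The regularized distance in the proof is the one of Kenig and Stein used in \cite{Dahlberg}.

\begin{lemma}\label{bilinear}
If $\cD V=0$ in $\Omega$ and $v$ is a Lipschitz function with compact support in $\Omega$, then
$$
\Big|\int_\Omega v\,\partial_jV\Big|\le C\|\delta^{1/2}\nabla V\|_{L^2(\Omega)}\big\{\|\delta^{1/2}\nabla v\|_{L^2(\Omega)}+\|Nv\|_{L^2(\pO)}\big\}.
$$
\end{lemma}

\begin{proof}
By a partition of unity and (\ref{layer}), we may assume that $v$ is supported in a chart. The part supported away from $\pO$ is handled by the Cauchy--Schwarz inequality.

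Let $\varphi_t$ be a mollification of $\varphi$ at scale $t$, and put $\Xi(x',t)=C_0t+\varphi_t(x')$, with $C_0$ so large that $\partial_t\Xi\ge1$. Define $\td$ by $x_d=\Xi(x',\td(x))$. Then $\td\approx\delta$ and $|\nabla\td|\approx1$ in the chart, and $|\nabla^2\td|\le C|\nabla^2\Xi|$. The entries of $t\nabla^2\Xi$ are convolutions of $\nabla\varphi\in L^\infty$ with dilates of test functions of mean zero. Consequently $\delta|\nabla^2\td|^2dx$ is a Carleson measure in the chart.

Since $\cD V=0$,
$$
\cD(\nabla\td)\,\partial_jV=\cD(e_k)\big(\partial_k\td\,\partial_jV-\partial_j\td\,\partial_kV\big).
$$
Multiply by $v\,\mathsf{e}(\nabla\td)$ and put $Z_k=v\,\mathsf{e}(\nabla\td)\cD(e_k)$. On integrating by parts, the second derivatives of $V$ cancel, and we find
$$
\int_\Omega v\,\partial_jV=\int_\Omega Z_k\big(\partial_k\td\,\partial_jV-\partial_j\td\,\partial_kV\big)=\int_\Omega\td\,\big(\partial_jZ_k\,\partial_kV-\partial_kZ_k\,\partial_jV\big).
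$$
Finally $|\nabla Z_k|\le C(|\nabla v|+|v||\nabla^2\td|)$. The Cauchy--Schwarz and Carleson inequalities finish the proof.
\end{proof}

\section{Convergence rates in $H^1$}

The $O(\sqrt\e)$ estimate below is of the kind proved in \cite{Gu,Xu}. We give the argument because the exact form of the remainder is needed later.

By (\ref{cell}), the periodic functions
$$
B_{ij}^{\alpha\beta}=a_{ij}^{\alpha\beta}+a_{ik}^{\alpha\gamma}\partial_k\chi_j^{\gamma\beta}-\wa_{ij}^{\alpha\beta}-\delta_{i\alpha}\pi_j^\beta
$$
have mean zero and satisfy $\partial_iB_{ij}^{\alpha\beta}=0$. Set $\Phi_{kij}^{\alpha\beta}=\partial_k\Delta^{-1}B_{ij}^{\alpha\beta}-\partial_i\Delta^{-1}B_{kj}^{\alpha\beta}$, with $\Delta^{-1}$ taken on the torus. Then
\begin{equation}\label{flux}
B_{ij}^{\alpha\beta}=\partial_k\Phi_{kij}^{\alpha\beta},\qquad \Phi_{kij}^{\alpha\beta}=-\Phi_{ikj}^{\alpha\beta},\qquad \|\Phi\|_{H^1(Y)}\le C.
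\end{equation}

\begin{lemma}\label{H1}
Let $(u_\e,p_\e)$ and $(u_0,p_0)$ be weak solutions with the same data $F\in H^{-1}(\Omega)$, $g\in L^2(\Omega)$, $f\in H^{1/2}(\pO)$, and suppose that $\nabla u_0\in\cY$. Put $K=K_\e(\nabla u_0)$. Then $w_\e\in H^1_0(\Omega)$, and
\begin{equation}\label{weq}
\int_\Omega A^\e\nabla w_\e\cdot\nabla\phi-\int_\Omega r_\e\dv\phi=-\int_\Omega R\cdot\nabla\phi\qquad\text{for all }\phi\in H^1_0(\Omega;\R^d),
\end{equation}
where
\begin{equation}\label{R}
R_i^\alpha=\big(a_{ij}^{\alpha\beta}-\wa_{ij}^{\alpha\beta}\big)^\e\big(\partial_ju_0^\beta-K_j^\beta\big)+\e\big(a_{ik}^{\alpha\gamma}\chi_j^{\gamma\beta}-\Phi_{kij}^{\alpha\beta}\big)^\e\partial_kK_j^\beta.
\end{equation}
Moreover,
\begin{equation}\label{divw}
\dv w_\e=-\e\big(\chi_j^{\alpha\beta}\big)^\e\partial_\alpha K_j^\beta
\end{equation}
and
\begin{equation}\label{sqrt}
\|R\|_{L^2(\Omega)}+\|w_\e\|_{H^1(\Omega)}+\|r_\e\|_{L^2(\Omega)/\R}\le C\sqrt\e\,\|\nabla u_0\|_\cY.
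\end{equation}
\end{lemma}

\begin{proof}
Since $K\in C_0^\infty(\Omega)$ and $\dv\chi=0$, we have $w_\e\in H^1_0(\Omega)$ and (\ref{divw}). Subtracting the equations for $u_\e$ and $u_0$ gives (\ref{weq}) with $R$ replaced by
$$
(A^\e-\wA)(\nabla u_0-K)+B^\e K+\e A^\e\chi^\e\nabla K.
$$
For smooth $\phi$, and then by density, (\ref{flux}) yields
$$
\int_\Omega\big(B_{ij}^{\alpha\beta}\big)^\e K_j^\beta\,\partial_i\phi^\alpha=-\e\int_\Omega\big(\Phi_{kij}^{\alpha\beta}\big)^\e\partial_kK_j^\beta\,\partial_i\phi^\alpha.
$$
This proves (\ref{weq}). Proposition \ref{smooth} bounds $R$ and $\dv w_\e$ in $L^2$ by $C\sqrt\e\|\nabla u_0\|_\cY$, and (\ref{sqrt}) follows from (\ref{energy}).
\end{proof}

\section{Sharp convergence rates for the velocity and the pressure}

The logarithm is removed in the following lemma.

\begin{lemma}\label{key}
Let $V=(\nabla u_0,p_0)$ be as in Lemma \ref{split}. For every scalar $v\in\cX$ and every $1$-periodic $\Theta$,
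\begin{align}
\Big|\int_\Omega\Theta^\e\,(V-K_\e V)\,K_\e v\Big|&\le C\e\,\|\Theta\|_{L^2(Y)}\,\cM\,\|v\|_\cX,\label{key1}\\
\Big|\int_\Omega\Theta^\e\,(\partial_jK_\e V)\,K_\e v\Big|&\le C\,\|\Theta\|_{L^1(Y)}\,\cM\,\|v\|_\cX.\label{key2}
\end{align}
\end{lemma}

\begin{proof}
Normalize $\cM=\|v\|_\cX=1$, and write $V=V_1+V_2$ as in Lemma \ref{split}. For an interior cube $Q$ with center $x_Q$, let $c_Q$ be the mean of $V_1$ on $Q^*$, and let $\ell_Q$ be the first-order Taylor polynomial of $V_2$ at $x_Q$. For a boundary cube let $c_Q=\ell_Q=0$. Set
$$
m_Q=\|V_1-c_Q\|_Q+\|V_2-\ell_Q\|_Q.
$$

\emph{Step 1.} We claim that
\begin{equation}\label{sum}
\sum_Qm_Q\|v\|_Q\le C\e.
\end{equation}
Boundary cubes contribute at most $C\e$, by (\ref{bdry}). On an interior cube, the Sobolev--Poincar\'e and H\"older inequalities give
$$
\|V_1-c_Q\|_Q\,\|v\|_Q\le C\e^{1/2}\|\nabla V_1\|_{L^{q'}(Q^*)}\cdot\e^{1/2}\|v\|_{L^q(Q^*)}.
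$$
The sum of these terms is at most $C\e\|\nabla V_1\|_{L^{q'}(\Omega)}\|v\|_{L^q(\Omega)}\le C\e$.

For $V_2$, consider the interior cubes with $r\le\delta(x_Q)<2r$, where $r=2^k\e$ and $k\ge0$. Interior estimates for $\nabla^2V_2$ give
$$
\|V_2-\ell_Q\|_Q^2\le C(\e/r)^{d+4}\int_{B(x_Q,\delta(x_Q)/2)}|V_2|^2.
$$
These balls lie in $\Omega_{3r}$ and overlap at most $C(r/\e)^d$ times. Summing over this group of cubes,
$$
\sum\|V_2-\ell_Q\|_Q^2\le C(\e/r)^4r,\qquad \sum\|v\|_Q^2\le Cr.
$$
So the group contributes at most $C\e^2/r=C2^{-k}\e$. Summing in $k$ proves (\ref{sum}).

\emph{Step 2.} By (\ref{K0}) and (\ref{K2}), the part of the integral in (\ref{key1}) over $Q$ is at most $C\|\Theta\|_{L^2(Y)}m_Q\|v\|_Q$. Thus (\ref{key1}) follows from (\ref{sum}).

Let $\overline\Theta=\int_Y\Theta$. Since $\Theta^\e-\overline\Theta$ has mean zero on each $Q$,
\begin{align*}
\Big|\int_\Omega(\Theta^\e-\overline\Theta)(\partial_jK_\e V)K_\e v\Big|
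&\le C\|\Theta\|_{L^1(Y)}\,\e^{d+1}\sum_Q\sup_Q\big(|\nabla^2K_\e V||K_\e v|+|\nabla K_\e V||\nabla K_\e v|\big)\\
&\le C\|\Theta\|_{L^1(Y)}.
\end{align*}
For the first product we used (\ref{K0}), (\ref{K2}) and (\ref{sum}). For the second we used the Cauchy--Schwarz inequality and (\ref{S1}).

\emph{Step 3.} It remains to bound
$$
\int_\Omega(\partial_jK_\e V)\,K_\e v=\int_\Omega\eta_\e v\;\partial_jS_\e^2(\eta_\e V).
$$
For every $Q$,
\begin{equation}\label{compare}
\|\partial_jS_\e^2(\eta_\e V)-\partial_jV_2\|_{L^2(Q\cap\operatorname{supp}\eta_\e)}\le C\e^{-1}m_Q.
\end{equation}
Indeed, on an interior cube the function on the left equals
$$
\partial_jS_\e^2(V_1-c_Q)+\partial_jS_\e^2(V_2-\ell_Q)-\partial_j(V_2-\ell_Q).
$$
The first two terms are estimated directly. The last is estimated by Caccioppoli's inequality, because $\cD^T\cD(V_2-\ell_Q)=0$. On a boundary cube we estimate the two terms in (\ref{compare}) separately in the same way, using $\delta\ge2\e$ on the support of $\eta_\e$.

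By (\ref{compare}) and (\ref{sum}), it suffices to bound $\int_\Omega\eta_\e v\,\partial_jV_2$. Write $v=v'+v''$ as in the definition of $\cX$, with all three norms at most $2$. The part containing $v''$ is at most $\|\delta^{-1/2}v''\|_{L^2}\|\delta^{1/2}\nabla V_2\|_{L^2}\le C$. For the other part, $N(\eta_\e v')\le Nv'$, and (\ref{layer}) gives
$$
\int_\Omega\delta|\nabla(\eta_\e v')|^2\le2\int_\Omega\delta|\nabla v'|^2+\frac C\e\int_{\Omega_{3\e}}|v'|^2\le C.
$$
Lemma \ref{bilinear} therefore gives $|\int_\Omega\eta_\e v'\,\partial_jV_2|\le C$. This proves (\ref{key2}).
\end{proof}

\begin{lemma}\label{duality}
Let $\rho_0\in H^1_0(\Omega;\R^d)$ and $\sigma_0\in L^2(\Omega)$ be any functions with $\nabla\rho_0,\sigma_0\in\cX$. Then
\begin{equation}\label{dual}
\Big|\int_\Omega\big(\wA\nabla w_\e\cdot\nabla\rho_0-\sigma_0\dv w_\e-r_\e\dv\rho_0\big)\Big|\le C\e\,\cM\big\{\|\nabla\rho_0\|_\cX+\|\sigma_0\|_\cX\big\}.
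\end{equation}
\end{lemma}

\begin{proof}
Normalize $\cM$ and the expression in braces to be one. Let $(\rho_\e,\sigma_\e)\in H^1_0\times L^2$ solve
$$
\cL_\e^*\rho_\e+\nabla\sigma_\e=\cL_0^*\rho_0+\nabla\sigma_0,\qquad \dv\rho_\e=\dv\rho_0.
$$
Test this equation with $w_\e$, and take $\phi=\rho_\e$ in (\ref{weq}). The integral in (\ref{dual}) is then seen to equal
\begin{equation}\label{two}
-\int_\Omega R\cdot\nabla\rho_\e-\int_\Omega\sigma_\e\dv w_\e.
\end{equation}
Put $K^*=K_\e(\nabla\rho_0)$. By Lemma \ref{H1} for $A^*$ and Proposition \ref{smooth},
$$
\big\|\nabla\rho_\e-(I+\nabla\chi^*)^\e K^*\big\|_{L^2(\Omega)}+\big\|\sigma_\e-K_\e\sigma_0-\pi^{*\e}K^*\big\|_{L^2(\Omega)/\R}\le C\sqrt\e.
$$
Also $\|R\|_{L^2}+\|\dv w_\e\|_{L^2}\le C\sqrt\e$ by Lemmas \ref{split} and \ref{H1}, and $\int_\Omega\dv w_\e=0$. Hence (\ref{two}) differs by at most $C\e$ from
$$
-\int_\Omega R\cdot(I+\nabla\chi^*)^\e K^*-\int_\Omega\big(K_\e\sigma_0+\pi^{*\e}K^*\big)\dv w_\e.
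$$
Now insert (\ref{R}) and (\ref{divw}). The first term of $R$ produces integrals of the form (\ref{key1}), with $\Theta$ an entry of $A-\wA$ times an entry of $I+\nabla\chi^*$. All other terms are $\e$ times integrals of the form (\ref{key2}), with $\Theta$ a product of two functions bounded in $L^2(Y)$. In each case $v$ is $\sigma_0$ or an entry of $\nabla\rho_0$. Lemma \ref{key} gives (\ref{dual}).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Let $H\in C_0^\infty(\Omega;\R^d)$ and take $(\rho_0,\sigma_0)$ from Lemma \ref{dualreg}. Then (\ref{dual}) gives
$$
\Big|\int_\Omega H\cdot w_\e\Big|\le C\e\,\cM\,\|H\|_*.
$$
Such $H$ are dense in the dual of the Hilbert space $H^{1/2}(\Omega)$, since a function annihilated by all of them is zero. Hence $\|w_\e\|_{H^{1/2}(\Omega)}\le C\e\cM$.

Next let $G\in H^{1/2}_{00}(\Omega)$ have mean zero, and take $\rho_0=\mathcal{B}G$ and $\sigma_0=0$. By interpolation,
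$$
\|\nabla\rho_0\|_\cX\le C\|\nabla\rho_0\|_{H^{1/2}_{00}}\le C\|G\|_{H^{1/2}_{00}}.
$$
The form $(w,v)\mapsto\int_\Omega v\,\partial_jw$ is bounded on $H^1\times L^2$ and on $L^2\times H^1_0$, hence on $H^{1/2}\times H^{1/2}_{00}$. So (\ref{dual}) gives
$$
\Big|\int_\Omega r_\e G\Big|\le C\big(\e\cM+\|w_\e\|_{H^{1/2}(\Omega)}\big)\|G\|_{H^{1/2}_{00}}\le C\e\,\cM\,\|G\|_{H^{1/2}_{00}}.
$$
This is the pressure estimate in (\ref{half}).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
We have $H^{1/2}(\Omega)\subset L^q(\Omega)$ and $H^1(Y)\subset L^q(Y)$. By Theorem \ref{thm2}, (\ref{S3}) and Lemma \ref{split},
$$
\|u_\e-u_0\|_{L^q(\Omega)}\le C\|w_\e\|_{H^{1/2}(\Omega)}+C\e\|\chi\|_{L^q(Y)}\|\nabla u_0\|_{L^q(\Omega)}\le C\e\,\cM.\qedhere
$$
\end{proof}

\begin{remark}\label{optimal}
{\rm By Theorem \ref{thm2}, the family $w_\e/\e$ is precompact in $L^2(\Omega)$. The function $\chi^\e K_\e(\nabla u_0)$ tends weakly to zero, and its squared $L^2$ norm tends to the right side below. Both facts are clear if $\nabla u_0$ is replaced by a test function, and they follow in general from (\ref{S3}). Therefore
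$$
\liminf_{\e\to0}\e^{-2}\|u_\e-u_0\|^2_{L^2(\Omega)}\ge\int_\Omega\int_Y|\chi(y)\nabla u_0(x)|^2\,dy\,dx.
$$
Unless $\chi\equiv0$, the right side is positive for suitable data.}
\end{remark}

\section{Failure of the rate for nonsymmetric coefficients}

Let $d\ge3$. We first find a constant matrix whose Stokes system has a very singular solution along a right-angled edge. We then perturb it periodically.

For $t>1$ and $0<\kappa<1$, put $b=t-t^{-1}$ and define $A_0$ by
$$
A_0\xi\cdot\zeta=\sum_{\alpha\ne2}\xi_i^\alpha\zeta_i^\alpha+\kappa\,\xi_i^2\zeta_i^2+b\big(\xi_2^3\zeta_1^1-\xi_1^1\zeta_2^3\big).
$$
The last term is antisymmetric, so $A_0\xi\cdot\xi\ge\kappa|\xi|^2$. The operator $\cL=-\dv(A_0\nabla)$ is
$$
\cL u=\big(-\Delta u^1-b\,\partial_1\partial_2u^3,\ -\kappa\Delta u^2,\ -\Delta u^3+b\,\partial_1\partial_2u^1,\ -\Delta u^4,\dots,-\Delta u^d\big).
$$
Let $\Lambda$ be the diagonal matrix that changes the sign of the third component. Then $\cL^*=\Lambda\cL\Lambda$. We find singular exponents from the characteristic roots, which is a classical method; see \cite{KMR}.

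\begin{lemma}\label{corner}
Given $\beta_0\in(0,1/2)$, there exist $t$, $\kappa$ and $\lambda\in\mathbb{C}$, with $0<2\re\lambda<\beta_0$, and a complex-valued solution $(U,P)$ of
$$
\cL U+\nabla P=0,\quad\dv U=0\quad\text{in }\{x_1,x_2>0\},\qquad U=0\quad\text{on the boundary},
$$
with the following properties. The functions $U$ and $P$ depend only on $(x_1,x_2)$, are smooth in the closed quadrant away from the vertex, and are homogeneous of degrees $\lambda$ and $\lambda-1$. Moreover $U\not\equiv0$.
\end{lemma}

\begin{proof}
We take $U^\alpha=0$ for $\alpha>3$, and use principal branches of powers. For $\tau=\pm is$, with $s>0$ and $s\ne1$, let $m=1+\tau^2$ and
$$
v(\tau)=\big(\tau,\,-1,\,b\tau^2/m\big),\qquad \varpi(\tau)=m\tau+b^2\tau^3/m.
$$
Consider the pair $v(\tau)(x_1+\tau x_2)^\lambda$, $\lambda\varpi(\tau)(x_1+\tau x_2)^{\lambda-1}$. Substitution shows that it satisfies the divergence condition and the first and third equations. It satisfies the second equation if $\kappa m+\tau\varpi(\tau)=0$, that is, if
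$$
s^2(s^2-t^2)(s^2-t^{-2})=\kappa(1-s^2)^2.
$$
Fix $t$. For small $\kappa$ this equation has three distinct positive roots, with $s_1\to t$, $s_2\to t^{-1}$ and $s_3\sim\sqrt\kappa$ as $\kappa\to0$.

A linear combination of the six corresponding solutions vanishes on both sides of the quadrant exactly when its coefficients lie in the kernel of the $6\times6$ matrix with columns
$$
c(\tau)=\big(v(\tau),\tau^\lambda v(\tau)\big),\qquad \tau=\pm is_1,\ \pm is_2,\ \pm is_3.
$$
Replace the column $c(-is_3)$ by $s_3^{-\lambda}(c(is_3)-c(-is_3))$, and call the resulting determinant $\Delta_\kappa(\lambda)$. It is holomorphic in $\lambda$ and has the same zeros as the original determinant. As $\kappa\to0$, locally uniformly in the strip $0<\re\lambda<1$,
$$
c(is_3)\to(-e_2,0),\qquad s_3^{-\lambda}\big(c(is_3)-c(-is_3)\big)\to\big(0,-2i\sin(\pi\lambda/2)\,e_2\big).
$$
Here we used $s_3^\lambda\to0$ and $s_3^{1-\lambda}\to0$.

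In the limit determinant, these two columns eliminate the second component of $v$ from the other four. The first and third components of $v(\tau)$ are
$$
t(\pm i,1)\ \text{ for }\tau=\pm it,\qquad -t^{-1}(\pm i,1)\ \text{ for }\tau=\mp i/t.
$$
In the basis $(i,1)$, $(-i,1)$, the remaining $4\times4$ determinant splits into two $2\times2$ blocks. Thus $\Delta_\kappa$ converges locally uniformly in the strip to a nonzero constant multiple of
$$
\sin(\pi\lambda/2)\,\big((it)^\lambda-(-i/t)^\lambda\big)\big((-it)^\lambda-(i/t)^\lambda\big).
$$
This function is not identically zero, and it vanishes at
$$
\lambda_0=\frac{2\pi i}{2\ln t+i\pi},\qquad \re\lambda_0=\frac{2\pi^2}{4\ln^2t+\pi^2}.
$$
Choose $t$ so large that $2\re\lambda_0<\beta_0$. By Hurwitz's theorem, for small $\kappa$ the determinant has a zero $\lambda$ with $0<2\re\lambda<\beta_0$.

The resulting $U$ is nonzero. Indeed $\lambda$ is not an integer, so the six functions $(x_1+\tau x_2)^\lambda$ are linearly independent. This is seen by differentiating in $x_2$ at $x_2=0$, which gives a Vandermonde matrix.
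\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
Let $I=[1/4,1/2]$, and let $\omega$ be the harmonic measure of $\{|z|<1\}\setminus I$ with pole at $0$. Then $\omega_0=\omega(I)$ is a positive absolute constant. Fix $0<\beta_0<\min\{1/2,\nu\omega_0\}$, and take $A_0$, $\lambda$, $U$, $P$ from Lemma \ref{corner}. Constants below may depend on these choices. Functions are complex-valued, and the dot product is bilinear.

\emph{Step 1: the data.} Choose a real function $\theta\in C_0^\infty\big((-1,1)^2\times(0,1)^{d-2}\big)$ equal to one near a point of the edge $\{x_1=x_2=0\}$. Since $\re\lambda>0$, both $\nabla U$ and $P$ are in $L^2(\Omega)$. Also $\theta U\in H^1_0(\Omega)$, and $\nabla\theta\cdot U=\dv(\theta U)$ lies in $H^1_0(\Omega)$ and has mean zero. The pair $(\Lambda\overline U,\overline P)$ solves the adjoint system and has the same properties. Put
$$
u=\theta U-\mathcal{B}(\nabla\theta\cdot U),\qquad \rho=\theta\Lambda\overline U-\mathcal{B}(\nabla\theta\cdot\Lambda\overline U).
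$$
These fields are divergence-free and belong to $H^1_0(\Omega)$, and the terms containing $\mathcal{B}$ belong to $H^2_0(\Omega)$. Consequently
$$
F=\cL u+\nabla(\theta P)\qquad\text{and}\qquad H=\cL^*\rho+\nabla(\theta\overline P)
$$
are in $L^2(\Omega)$.

\emph{Step 2: a slowly decaying oscillatory integral.} Let $\Lambda$ act on matrices through the upper index, and set
$$
\Psi=\Lambda\nabla u\cdot\nabla\rho,\qquad J(s)=\int_\Omega\cos(sx_1)\,\Psi\,dx.
$$
We claim that
\begin{equation}\label{slow}
|J(s_k)|\ge s_k^{-\beta_0}\quad\text{for some sequence }s_k\to\infty.
\end{equation}
We have $\nabla u=\theta\nabla U+Z_1$ and $\nabla\rho=\theta\Lambda\nabla\overline U+Z_2$, with $Z_1,Z_2\in H^1(\Omega)$. The trace theorem on the slices $x_1=\text{const}$ gives $\|e^{-x_1^2/r^2}Z_j\|_{L^2(\Omega)}\le Cr^{1/2}$. By the homogeneity of $U$, for small $r$,
$$
\Big|\int_\Omega e^{-x_1^2/r^2}\Psi\Big|\ge\int_\Omega e^{-x_1^2/r^2}\theta^2|\nabla U|^2-Cr^{1/2}\ge c\,r^{2\re\lambda}.
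$$
On the other hand, $J$ is bounded and
$$
\int_\Omega e^{-x_1^2/r^2}\Psi=\frac r{\sqrt\pi}\int_0^\infty e^{-r^2s^2/4}J(s)\,ds.
$$
If (\ref{slow}) failed, the last expression would be $O(r^{\beta_0})$. This contradicts $2\re\lambda<\beta_0$.

\emph{Step 3: a holomorphic family.} For complex $|z|<1$ let
$$
A_z(y)=A_0+\frac{\kappa z}2\cos(2\pi y_1)\,\Lambda.
$$
Then $\re(A_z\xi\cdot\bar\xi)\ge\frac\kappa2|\xi|^2$. By the Lax--Milgram theorem on the complex divergence-free spaces, the corrector $\chi_z$ and the effective matrix $\wA_z$ are bounded holomorphic functions of $z$. Testing the cell problem with $\overline{\chi_z\xi}$ gives
$$
\wA_z\xi\cdot\bar\xi=\int_YA_z(\xi+\nabla\chi_z\xi)\cdot\overline{(\xi+\nabla\chi_z\xi)},
$$
so $\wA_z$ has the same lower bound as $A_z$. Since $\chi_z$ vanishes at $z=0$ and the cosine has mean zero,
$$
\wA_z=A_0+\frac{\kappa z}2\int_Y\cos(2\pi y_1)\Lambda\nabla\chi_z=A_0+O(z^2).
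$$

Let $u_{\e,z}$ and $u_{0,z}$ be the velocities for $A_z(x/\e)$ and $\wA_z$, with force $F$ and with $g=0$, $f=0$. The function
$$
h_\e(z)=\int_\Omega H\cdot(u_{\e,z}-u_{0,z})
$$
is holomorphic in the unit disc and is bounded by a constant $C_1$ independent of $\e$. At $z=0$ both velocities equal $u$, and $\partial_zu_{0,z}=0$ there. Differentiating the equation for $u_{\e,z}$ at $z=0$ and testing with $\rho$, we obtain
$$
h_\e(0)=0,\qquad h_\e'(0)=\int_\Omega A_0\nabla\big(\partial_zu_{\e,z}|_{z=0}\big)\cdot\nabla\rho=-\frac\kappa2J(2\pi/\e).
$$

\emph{Step 4: choice of a real parameter.} Let $\e_k=2\pi/s_k$ and $\phi_k(z)=h_{\e_k}(z)/(C_1z)$. By the Schwarz lemma $|\phi_k|\le1$, and by (\ref{slow}) $|\phi_k(0)|\ge c\,\e_k^{\beta_0}$. The function $\ln(1/|\phi_k|)$ is nonnegative and superharmonic in the disc. Therefore
$$
\int_I\ln\frac1{|\phi_k|}\,d\omega\le\ln\frac1{|\phi_k(0)|}\le\beta_0\ln\frac1{\e_k}+C.
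$$
By Fatou's lemma there is $z\in I$ such that
$$
\liminf_{k\to\infty}\frac{\ln(1/|\phi_k(z)|)}{\ln(1/\e_k)}\le\frac{\beta_0}{\omega_0}<\nu.
$$
For this $z$ the matrix $A=A_z$ is real, analytic, depends only on $y_1$, and satisfies (\ref{A}). Moreover $\limsup_k\e_k^{-\nu}|h_{\e_k}(z)|=\infty$, and so
$$
\limsup_{\e\to0}\ \e^{-\nu}\|u_{\e,z}-u_{0,z}\|_{L^2(\Omega)}=\infty.
$$
Since $A$ is real, the same holds with $F$ replaced by its real part or by its imaginary part. Finally, replacing this force by its Leray projection makes it divergence-free and does not change the velocities.
\end{proof}

\end{document}
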